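\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NF}{\mathcal{N}_F}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\allowdisplaybreaks[1]

\begin{document}
\title{Optimal Rates and Time Scale in the Mean-field Limit\\ of the Nelson Model with Fermions}
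\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study $N$ fermions coupled to a quantized scalar field by the Nelson Hamiltonian with ultraviolet cutoff. For Slater determinants with semiclassical structure, Leopold and Petrat showed that the reduced density matrices of the fermions and of the bosons follow the Schr\"odinger--Klein--Gordon equations up to trace norm errors $N^{-1/2}$ and $N^{-2/3}$, with constants that are doubly exponential in time. We improve these errors to $N^{-1}$ and $N^{-4/3}$. We also remove the semiclassical assumption: for arbitrary Slater determinants the errors are $N^{-1/3}$ and $N^{-1}$, and one estimate covers all intermediate cases. All these rates are optimal. For bounded energy and a field velocity of order one the approximation holds up to times of order $\log N$, and we construct semiclassical data for which it fails on this time scale.
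\end{abstract}

\noindent\textbf{MSC class:} 35Q55, 81Q05, 81T10, 82C10

\section{Introduction}

Large fermionic systems are usually described by self-consistent one-particle equations. Once such a description has been justified, one would like to know how large its error is, which initial states are allowed, and how long it remains valid.

For pair interactions in the semiclassical mean-field scaling, the Vlasov equation was derived in \cite{NS,Sp}. The Hartree--Fock approximation was justified in \cite{EESY} for short times and in \cite{BPS} for all times, see also \cite{PP}. The last two works assume a semiclassical structure, meaning that the initial density matrix almost commutes with position and momentum. For density matrices of trace one, the best trace norm rate in \cite{BPS} is $N^{-5/6}$, and $N^{-1}$ is conjectured there. Golse and Paul \cite{GP} need no such structure. They treat factorized states, uniformly in Planck's constant, and obtain the rate $N^{-1/2}$ in a weak norm. For classical particles, Han-Kwan and Nguyen \cite{HN} showed that instabilities can destroy the mean-field approximation at logarithmic times.

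Many fermions interacting through a quantized field were first treated by Leopold and Petrat \cite{LP}, for the Nelson model with cutoff. Leopold \cite{Le} later treated the Pauli--Fierz model, again with semiclassical structure, and obtained the rate $N^{-1/6}$. To our knowledge the bounds of \cite{LP} are the best in the literature for the fermionic Nelson model. In this article we answer the three questions above for this model at fixed cutoff.

The Hilbert space is $L^2_{\mathrm{as}}(\R^{3N})\otimes\mathcal F_s$. Here $\mathcal F_s$ is the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, annihilation and creation operators $a(k)$, $a^*(k)$, number operator $\cN$ and Weyl operators $W(f)=\exp(a^*(f)-a(f))$. For $m\ge0$ and $\Lambda\ge1$ we put
\[
\omega(k)=(|k|^2+m^2)^{1/2},\qquad \eta(k)=(2\pi)^{-3/2}(2\omega(k))^{-1/2}\one_{|k|\le\Lambda},
\]
so that $\norm{\eta}_2\le\Lambda$. With $H_f=\int dk\,\omega(k)a^*(k)a(k)$ and an arbitrary parameter $\delta_N>0$, the Hamiltonian is
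\[
H_N=\sum_{j=1}^N\Big(-\Delta_j+\int dk\,\eta(k)\big(e^{ikx_j}a(k)+e^{-ikx_j}a^*(k)\big)\Big)+\delta_NH_f .
\]
We write
\[
\eps=N^{-1/3},\qquad \nu=\eps\delta_N,\qquad P=-i\eps\nabla,\qquad \Psi_{N,t}=e^{-it\eps H_N}\Psi_{N,0}.
\]
The number $\nu$ is the velocity of the field on this time scale. The two choices singled out in \cite{LP} are $\delta_N=N^{1/3}$ and $\delta_N=1$. Our basic initial states are
\begin{equation}\label{product}
\Psi_{N,0}=\bigwedge_{j=1}^N\varphi_j^0\otimes W(\eps^{-2}\alpha^0)\Omega .
\end{equation}
With $p^t=\sum_j|\varphi_j^t\rangle\langle\varphi_j^t|$, the Schr\"odinger--Klein--Gordon equations read
\begin{equation}\label{SKG}
\begin{aligned}
i\eps\partial_t\varphi_j^t&=\big(P^2+\Phi(x,t)\big)\varphi_j^t,\\
i\partial_t\alpha^t(k)&=\nu\omega(k)\alpha^t(k)+N^{-1}\eta(k)\tr(e^{-ikx}p^t),\\
\Phi(x,t)&=\int dk\,v_t(k)e^{ikx},\qquad v_t(k)=\eta(k)\big(\alpha^t(k)+\overline{\alpha^t(-k)}\big).
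\end{aligned}
\end{equation}
Throughout, $\varphi_1^0,\dots,\varphi_N^0\in H^2(\R^3)$ are orthonormal and $(1+|k|)\alpha^0\in L^2(\R^3)$. By \cite[Proposition 1.1 and Lemma B.2]{LP}, the system \eqref{SKG} then has a global solution in these spaces, and $\norm{\alpha^t}_2\le\norm{\alpha^0}_2+\Lambda t$. Differentiation shows that it conserves the energy
\[
\mathcal E=N^{-1}\tr\big((P^2+\Phi(x,t))p^t\big)+\nu\norm{\omega^{1/2}\alpha^t}_2^2 .
\]

\section{Main Results}

As in \cite{LP}, the reduced density matrices are
\[
\gamma^{(1,0)}_{N,t}=\tr_{2,\dots,N}\tr_{\mathcal F_s}|\Psi_{N,t}\rangle\langle\Psi_{N,t}|,\qquad
\gamma^{(0,1)}_{N,t}(k,k')=N^{-4/3}\scp{\Psi_{N,t}}{a^*(k')a(k)\Psi_{N,t}} .
\]
We study the errors
\[
D_F(t)=\big\lVert\gamma^{(1,0)}_{N,t}-N^{-1}p^t\big\rVert_{\tr},\qquad
D_B(t)=\big\lVert\gamma^{(0,1)}_{N,t}-|\alpha^t\rangle\langle\alpha^t|\big\rVert_{\tr}.
\]
Let $p=p^0$ and $q=1-p$. The main theorem of \cite{LP} assumes the semiclassical structure
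\begin{equation}\label{SC}
\norm{pe^{ikx}q}_{\tr}\le C_0(1+|k|)N^{2/3}\quad(k\in\R^3),\qquad \norm{p\nabla q}_{\tr}\le C_0N .
\end{equation}
For the state \eqref{product} it bounds $N^{1/2}D_F(t)$ and $N^{2/3}D_B(t)$ by $\exp\exp\big(C\Lambda^4(1+\norm{\alpha^0}_2)(1+t^2)\big)$. Instead of assuming \eqref{SC}, we measure how much semiclassical structure is present.

\begin{definition}
Let $S(k,y)=e^{i(k\cdot x+y\cdot P)}$. We set
\[
\theta_1=\eps+N^{-1}\sup_{|k|,|y|\le1}\norm{[S(k,y),p]}_{\tr},\qquad
\theta_2=\eps+N^{-1}\sup_{|k|,|y|\le1}\norm{[S(k,y),p]}_{\HS}^2 .
\]
\end{definition}

Since $\norm{[S,p]}=\norm{SpS^*-p}\le1$, we always have $\eps\le\theta_2\le\theta_1\le3$. Condition \eqref{SC} implies $\theta_1\le C(1+C_0)\eps$. Indeed, $S(k,y)$ equals $e^{ikx}e^{iy\cdot P}$ up to a phase, and $\norm{[e^{iy\cdot P},p]}_{\tr}\le\norm{[y\cdot P,p]}_{\tr}$.

The growth in time is described by
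\begin{equation}\label{kappa}
\kappa_t=\Lambda^{4/3}+\Big(2\Lambda\sup_{s\le t}\int dk\,|k||v_s(k)|\Big)^{1/2}\le C\Lambda^2\big(1+\norm{\alpha^0}_2+t\big)^{1/2}.
\end{equation}

\begin{theorem}\label{main}
There is a universal constant $C$ such that for all $N$, $\delta_N$, $\Lambda$, $m$, every state \eqref{product} and all $t\ge0$,
\begin{equation}\label{mainbound}
D_F(t)\le e^{C\kappa_t(1+t)}N^{-1/3}\theta_1\theta_2,\qquad
D_B(t)\le(1+\norm{\alpha^0}_2)\,e^{C\kappa_t(1+t)}N^{-1}\theta_2 .
\end{equation}
In particular, for bounded $\Lambda$, $t$ and $\norm{\alpha^0}_2$,
\begin{align*}
D_F(t)&=O(N^{-1}), & D_B(t)&=O(N^{-4/3}) &&\text{if \eqref{SC} holds},\\
D_F(t)&=O(N^{-1/3}), & D_B(t)&=O(N^{-1}) &&\text{for arbitrary orbitals}.
\end{align*}
\end{theorem}

Without \eqref{SC}, the approximation was previously known only for times of order $N^{-1/3}$, see \cite[Remark 2.5]{LP}.

\begin{corollary}\label{cor}
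Suppose in addition that $\nu\ge C_0^{-1}$, $\mathcal E\le C_0$ and $\norm{\alpha^0}_2\le C_0$. Then $\kappa_t\le C(C_0,\Lambda)$ for all $t$. Hence there is $c>0$ such that $D_F(t)+D_B(t)\to0$ as $N\to\infty$, uniformly for $t\le c\log N$.
\end{corollary}

The next theorem shows that the rates in \eqref{mainbound} are attained for every size of $\theta_1\asymp\theta_2$. Under \eqref{SC} they are attained by all data of bounded kinetic energy.

\begin{theorem}\label{sharp}
Fix $\Lambda$ and $m$, and consider states of the form \eqref{product}.
\begin{itemize}
\item[a)] Assume \eqref{SC}, and let $\nu$, $\norm{\alpha^0}_2$ and $N^{-1}\tr(P^2p)$ be at most $C_0$. There are $c,t_0>0$, depending only on $C_0,\Lambda,m$, such that
\[
D_F(t)\ge ct^2N^{-1},\qquad D_B(t)\ge ct^2N^{-4/3}\qquad(0\le t\le t_0).
\]
\item[b)] Let $\delta_N=N^{1/3}$ and $\alpha^0=0$, and let $\vartheta_N\le1$ satisfy $N^{1/3}\vartheta_N\to\infty$. There are $c,C,t_0>0$ and orbitals with $\tr(P^2p)\le CN$ and $c\vartheta_N\le\theta_2\le\theta_1\le C\vartheta_N$ such that, for every $t\in(0,t_0]$ and $N\ge N_0(t)$,
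\[
D_F(t)\ge ct^6N^{-1/3}\vartheta_N^2,\qquad D_B(t)\ge ct^2N^{-1}\vartheta_N .
\]
\end{itemize}
\end{theorem}

The time scale in Corollary~\ref{cor} cannot be improved either, even under \eqref{SC}.

\begin{theorem}\label{breakdown}
Let $m>0$, $\Lambda\ge1$ and $\delta_N=\nu N^{1/3}$ with a sufficiently small fixed $\nu>0$. There are $c,C_0>0$ such that for all large $N$ there exist a state \eqref{product} with \eqref{SC}, $\mathcal E\le C_0$ and $\norm{\alpha^0}_2\le C_0$, and a time $t_N\le C_0\log N$, for which
\[
D_F(t_N)\ge c .
\]
\end{theorem}

Finally, we treat the general initial states of \cite{LP}. With $\gamma^{(2,0)}_{N,0}$ the two-fermion reduced density matrix of trace one, let
\[
a_N=D_F(0),\qquad b_N=N^{1/3}\tr\big(\gamma_{N,0}^{(2,0)}q\otimes q\big),\qquad c_N=N^{-1}\norm{\cN^{1/2}W(\eps^{-2}\alpha^0)^*\Psi_{N,0}}^2 .
\]

\begin{theorem}\label{general}
Let $\Psi_{N,0}\in\mathcal D(\cN^{1/2})$ be normalized, and put $d_N^2=\eps(b_N+c_N)+\theta_2(a_N+N^{-1})$. Then, with a universal constant $C$,
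\begin{align*}
D_F(t)^2&\le e^{C\kappa_t(1+t)}\big(a_N+\min\{\eps^{-2}\theta_2d_N^2,\ \eps^{-1}\theta_1d_N\}\big),\\
D_B(t)&\le e^{C\kappa_t(1+t)}\big(d_N^2+(1+\norm{\alpha^0}_2)d_N\big).
\end{align*}
\end{theorem}

Theorems~\ref{main} and~\ref{general} and Corollary~\ref{cor} are proved in Section~\ref{sec:proof}. Theorem~\ref{sharp} is proved in Appendix~\ref{app:sharp} and Theorem~\ref{breakdown} in Appendix~\ref{app:break}.

\begin{remark}
Under \eqref{SC}, the first entry of the minimum gives back the general bounds of \cite[Theorem 2.3]{LP}, with a single exponential. Convergence of $D_F$ is obtained there if $a_N+b_N+c_N\to0$. Since $\eps b_N\le a_N$, the second entry shows that $a_N+N^{-1/3}c_N\to0$ is enough.
\end{remark}

\begin{remark}
We do not remove the cutoff, and we do not claim that the dependence on $\Lambda$ is optimal. At a fixed time, \eqref{mainbound} allows $\Lambda\le c(\log N)^{1/2}$, compared with $c(\log\log N)^{1/4}$ in \cite{LP}. We also leave open whether Theorem~\ref{breakdown} extends to $m=0$ or to $\nu=1$.
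\end{remark}

\section{Structure of the Proof}

As in \cite{He,RS,BPS}, we first remove the mean-field evolution. Let $u(t)$ be the propagator of the first equation in \eqref{SKG}, so that $p^t=u(t)pu(t)^*$. For a bounded operator $A$ on $L^2(\R^3)$ let $\dG(A)=\sum_{j=1}^NA_j$.

\begin{definition}
We set
\[
E_k(t)=u(t)^*e^{ikx}u(t),\qquad X(A)=\dG(A)-\tr(pA),\qquad \NF=\dG(q),\qquad \Xi=\bigwedge_{j}\varphi_j^0\otimes\Omega .
\]
For a bounded family $(D_k)_{|k|\le\Lambda}$ of operators on $L^2_{\mathrm{as}}(\R^{3N})$ let
\[
\phi_t(D_\cdot)=\int dk\,\eta(k)D_kF_t(k),\qquad F_t(k)=e^{-i\nu\omega(k)t}a(k)+e^{i\nu\omega(k)t}a^*(-k).
\]
The generator of the fluctuations is $G(t)=\eps\phi_t\big(X(E_\cdot(t))\big)$.
\end{definition}

\begin{lemma}
For bounded $A,B$ we have $\norm{\dG(A)}\le\min\{N\norm A,\norm A_{\tr}\}$ and
\begin{align}
\scp{X(A)\Xi}{X(B)\Xi}&=\tr(pA^*qB),\label{var}\\
\norm{X(A)\xi}&\le C\norm A\norm{\NF\xi}+C\norm{[A,p]}_{\HS}\norm{(\NF+1)^{1/2}\xi},\label{X1}\\
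\norm{X(A)\xi}&\le C\sqrt N\norm A\norm{(\NF+1)^{1/2}\xi}.\label{X2}
\end{align}
The first term on the right of \eqref{X1} can be dropped if $pAp=qAq=0$. Moreover,
\begin{align}
\norm{\phi_t(D_\cdot)\xi}&\le2\Lambda\sup_k\norm{D_k}\,\norm{(\cN+1)^{1/2}\xi},\label{phi1}\\
|\scp{\xi}{\phi_t(D_\cdot)\xi}|&\le2\Lambda\sup_k\max\{\norm{D_k\xi},\norm{D_k^*\xi}\}\,\norm{\cN^{1/2}\xi}.\label{phi2}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{var} follows from $X(A)\Xi=\dG(qAp)\Xi$. The other fermionic bounds are those of \cite[Lemma 3.1]{BPS}, written in terms of particles and holes. The operators $X(qAq)$ and $X(pAp)$ are one-body operators for the $\NF$ particles and the $\NF$ holes. The operators $\dG(qAp)$ and $\dG(pAq)$ create and annihilate a pair, with a kernel of norm at most $\norm{[A,p]}_{\HS}$. This gives \eqref{X1}, and \eqref{X2} follows since $\NF\le N$.

The Cauchy--Schwarz inequality in $k$ gives \eqref{phi2}. It also shows that the annihilation part of $\phi_t(D_\cdot)$ has norm at most $\sqrt n\,\Lambda\sup_k\norm{D_k}$ on the $n$-boson sector. The creation part is the adjoint of such an operator, which gives \eqref{phi1}.
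\end{proof}

\begin{lemma}
The operators $G(t)$ generate a unitary propagator $U(t,s)$. It preserves $\mathcal D(\cN^{1/2})$ and maps vectors with finitely many bosons into the domain of every power of $\cN$. Let $U(t)=U(t,0)$ and $\chi_t=U(t)W(\eps^{-2}\alpha^0)^*\Psi_{N,0}$. Then, up to a phase,
\begin{equation}\label{frame}
\Psi_{N,t}=U_0(t)\chi_t,\qquad U_0(t)=u(t)^{\otimes N}\otimes W(\eps^{-2}\alpha^t)e^{-i\nu tH_f}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $G(t)$ changes the boson number by one and obeys \eqref{phi1}. Hence its Dyson series converges on vectors with finitely many bosons, in the graph norm of every power of $\cN$, and defines $U(t,s)$. The commutator $[G(t),\cN]$ obeys the same bound, so Gronwall's lemma gives the invariance of $\mathcal D(\cN^{1/2})$.

For $f=\eps^{-2}\alpha^t$ we have $W(f)^*a(k)W(f)=a(k)+f(k)$, and $iW(f)^*\partial_tW(f)=a^*(i\dot f)+a(i\dot f)$ up to a real number. Using \eqref{SKG} and $\eps^{-2}N^{-1}=\eps$, we find
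\[
U_0^*\eps H_NU_0-iU_0^*\partial_tU_0=G(t)
\]
on $\mathcal D(H_N)\cap\mathcal D(\cN)$, again up to a real number. After a change of phase, $U_0(t)^*\Psi_{N,t}$ therefore solves $i\partial_t\chi=G\chi$ weakly against this domain, and by density against $\mathcal D(\cN^{1/2})$. Testing with $U(t)\xi$, where $\xi$ has finitely many bosons, gives \eqref{frame}.
\end{proof}

For the state \eqref{product} we have $\chi_0=\Xi$. We write $\ev Y_t=\scp{\chi_t}{Y\chi_t}$. By \eqref{frame} and \eqref{X2},
\begin{equation}\label{DF}
N^{-1}\ev{\NF}_t\le D_F(t)=N^{-1}\sup_{A=A^*,\,\norm A\le1}|\ev{X(A)}_t|\le C\big(N^{-1}\ev{\NF+1}_t\big)^{1/2}.
\end{equation}
Let $\beta(k)=e^{-i\nu\omega(k)t}\ev{a(k)}_t$. Then $\gamma^{(0,1)}_{N,t}-|\alpha^t\rangle\langle\alpha^t|$ is the sum of $\eps^2(|\beta\rangle\langle\alpha^t|+|\alpha^t\rangle\langle\beta|)$ and a positive operator of trace $\eps^4\ev\cN_t$. Hence
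\begin{equation}\label{DB}
\big|D_B(t)-\eps^4\ev\cN_t\big|\le2\eps^2\norm{\alpha^t}_2\,\norm{\ev{a(\cdot)}_t}_2 .
\end{equation}

With $\tau_t(Y)=U(t)^*YU(t)$, the Heisenberg equations are
\begin{align}
\tau_t(X(A))&=X(A)+i\eps\int_0^tds\,\tau_s\big(\phi_s(\dG([E_\cdot(s),A]))\big),\label{HX}\\
\tau_t(a(k))&=a(k)-i\eps\eta(k)\int_0^tds\,e^{i\nu\omega(k)s}\tau_s\big(X(E_{-k}(s))\big),\label{Ha}\\
\tau_t(F_t(k))&=F_t(k)-2\eps\eta(k)\int_0^tds\,\sin\big(\nu\omega(k)(t-s)\big)\tau_s\big(X(E_{-k}(s))\big).\label{HF}
\end{align}
They hold on $\mathcal D(\cN^{1/2})$, the last two as distributions in $k$. The proof of Theorem~\ref{main} has three steps.
\begin{itemize}
\item[A)] The operators $E_k(t)$ commute with each other up to $O(\eps)$, whatever the orbitals are (Section~\ref{sec:sc}).
\item[B)] As a result, \eqref{HX} and \eqref{Ha} give closed inequalities for the density and field fluctuations. This use of the Heisenberg picture follows an idea of \cite{GP}. We obtain that $\cN$ is of size $\theta_2/\eps$ and $\NF$ of size $(\theta_2/\eps)^2$.
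\item[C)] Inserting this on the right of \eqref{DF} would lose a square root. We avoid the loss by showing that certain matrix elements of $\tau_t(a(k))$ are much smaller than the Cauchy--Schwarz inequality predicts, and by using \eqref{HX} twice.
\end{itemize}

\begin{notation}
In Sections~\ref{sec:sc}--\ref{sec:proof} we fix $T\ge0$ and put $\kappa=\kappa_T$. All times lie in $[0,T]$, and the momenta labelling $E_k$ satisfy $|k|\le\Lambda$. The letter $C$ denotes universal constants, and $K$ denotes constants of the form $e^{C\kappa(1+T)}$. Thus $K$ absorbs powers of $\Lambda$, $\kappa$ and $1+T$. We set
\[
L(t)=2\Lambda^2|t|e^{\kappa|t|},\qquad M=\theta_2/\eps=\eps^2N\theta_2\ge1 .
\]
\end{notation}

\section{Semiclassical Structure of the Observables}\label{sec:sc}

Let $J_{k,l}(t,s)=\eps^{-1}[E_k(t),E_l(s)]$, and let $\mathcal A$ be the set of all operators $E_k(t)$ and $J_{k,l}(t,s)$. It is closed under taking adjoints. The following lemma extends the propagation of commutator bounds in \cite{BPS,LP}. The only properties of $\Phi$ that it uses are that $\Phi$ is real, that $v_t$ is supported in $|k|\le\Lambda$, and that $2\Lambda\int dk\,|k||v_t(k)|\le\kappa^2$.

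\begin{lemma}\label{comm}
We have
\begin{equation}\label{Jbound}
\norm{J_{k,l}(t,s)}\le L(t-s).
\end{equation}
Let $\norm\cdot_*$ be the operator, Hilbert--Schmidt or trace norm, and let $\norm B_*<\infty$. Suppose that for some $s_0$ we have $\norm{[u(s_0)^*S(k,y)u(s_0),B]}_*\le d$ whenever $|k|,|y|\le1$. Then $\norm{[A,B]}_*\le Kd$ for all $A\in\mathcal A$. If $s_0=0$, then also
\begin{equation}\label{short}
\norm{[E_k(t)-S(k,2tk),B]}_*\le Kt^2d .
\end{equation}
In particular, for all $A\in\mathcal A$,
\begin{equation}\label{Abounds}
\norm{[A,E_l(s)]}\le K\eps,\qquad\norm{[A,p]}_{\tr}\le KN\theta_1,\qquad\norm{[A,p]}_{\HS}^2\le KN\theta_2 .
\end{equation}
\end{lemma}

\begin{proof}
We use the Weyl relation
\begin{equation}\label{weyl}
S(k,y)S(k',y')=e^{i\eps(k'\cdot y-k\cdot y')/2}S(k+k',y+y').
\end{equation}
Fix $k,t$ and let $Z(r)=u(r)^*S(k,2(t-r)k)u(r)$, so that $Z(t)=E_k(t)$. Since $S(k,2\tau k)=e^{i\tau P^2/\eps}e^{ikx}e^{-i\tau P^2/\eps}$, the kinetic energy drops out of the derivative of $Z$. We get
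\[
\partial_rZ(r)=ig_rZ(r),\qquad g_r=g_r^*=\int dl\,v_r(l)\,\eps^{-1}\big(1-e^{2i\eps(t-r)k\cdot l}\big)E_l(r).
\]
The coefficient of $E_l(r)$ has $L^1(dl)$ norm at most $\kappa^2|t-r|$. Integrating $\partial_r(Z^*[Z,B])=iZ^*[g_r,B]Z$ gives
\begin{equation}\label{Zid}
[Z(r_1),B]=Z(r_1)Z(r_0)^*[Z(r_0),B]+i\int_{r_0}^{r_1}dr\,Z(r_1)Z(r)^*[g_r,B]Z(r).
\end{equation}
Put $f(t)=\sup_k\norm{[E_k(t),B]}_*$. Taking $r_0=s_0$ and $r_1=t$, we find
\begin{equation}\label{cosh}
f(t)\le f_0(|t-s_0|)+\kappa^2\Big|\int_{s_0}^tdr\,|t-r|f(r)\Big|,
\end{equation}
where $f_0$ is any nondecreasing function with $\sup_k\norm{[Z(s_0),B]}_*\le f_0(|t-s_0|)$. Iteration gives $f(t)\le f_0(|t-s_0|)\cosh(\kappa(t-s_0))$.

For $B=E_l(s_0)$ and the operator norm, \eqref{weyl} allows $f_0(\tau)=2\eps\Lambda^2\tau$. This proves \eqref{Jbound}.

For general $B$, the identity $S(k,y)=S(k/n,y/n)^n$ allows $f_0=\lceil\Lambda(1+2T)\rceil d$. Thus $f\le Kd$. Equation \eqref{Zid} now gives $\norm{[Z(r),B]}_*=\norm{[Z(r)^*,B]}_*\le Kd$ for all $r$. It also gives \eqref{short}, because $\norm{Z(t)Z(0)^*-1}\le\kappa^2t^2$.

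Next, use \eqref{Zid} with $r_0=s$, $r_1=t$ and with $\eps^{-1}E_l(s)$ in place of $B$. This writes $J_{k,l}(t,s)$ as the sum of
\[
\eps^{-1}\big(e^{2i\eps(t-s)k\cdot l}-1\big)Z(t)Z(s)^*E_l(s)Z(s)
\]
and an integral over $r,l'$ of the operators $Z(t)Z(r)^*J_{l',l}(r,s)Z(r)$, with the coefficient appearing in $ig_r$. Commute this identity with $B$. The terms in which the commutator falls on a unitary factor are bounded by $Kd$, by \eqref{Jbound} and the previous paragraph. Hence $t\mapsto\sup_k\norm{[J_{k,l}(t,s),B]}_*$ satisfies \eqref{cosh} with $s$ in place of $s_0$ and $f_0=Kd$. It is therefore at most $Kd$.

For \eqref{Abounds}, take $B=E_l(s)$ with $s_0=s$ and $d=\eps\Lambda$, and $B=p$ with $s_0=0$.
\end{proof}

\section{Estimates on the Fluctuations}

We write $(f*g)(t)=\int_0^tds\,f(t-s)g(s)$. The following form of Gronwall's lemma is the reason that only one exponential appears.

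\begin{lemma}\label{volterra}
Let $f\ge0$ be bounded on $[0,t]$. If $f\le f_0+C\Lambda^2\,L*1*f$ on this interval, with a constant $f_0$, then $f\le Kf_0$.
\end{lemma}

\begin{proof}
In the norm $\sup_se^{-\lambda s}|f(s)|$, $\lambda>\kappa$, the convolution operator has norm at most $2C\Lambda^4\lambda^{-1}(\lambda-\kappa)^{-2}$. Since $\kappa^3\ge\Lambda^4$, this is at most $1/2$ if $\lambda$ is a large multiple of $\kappa$.
\end{proof}

\subsection{Second moments}

\begin{lemma}\label{second}
For normalized $\chi_0\in\mathcal D(\cN^{1/2})$,
\begin{equation}\label{Ngen}
\ev{\cN+1}_t\le K\big(\ev{\cN}_0+\eps^2\ev{\NF^2}_0+M\ev{\NF+1}_0\big).
\end{equation}
If $\chi_0=\Xi$, then for all $A\in\mathcal A$,
\begin{equation}\label{N2}
\eps\norm{X(A)\chi_t}\le K\sqrt M,\qquad\norm{a(k)\chi_t}\le Kt\,\eta(k)\sqrt M .
\end{equation}
\end{lemma}

\begin{proof}
Let $n(t)=\ev{\cN+1}_t^{1/2}$ and $x(t)=\eps\sup_k\norm{X(E_k(t))\chi_t}$. By \eqref{Ha},
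\begin{equation}\label{aest}
\norm{a(k)\chi_t}\le\norm{a(k)\chi_0}+\eta(k)(1*x)(t),
\end{equation}
and so $n\le n(0)+\Lambda\,1*x$. By \eqref{HX}, \eqref{phi1} and $\eps^2N=\eps^{-1}$,
\begin{equation}\label{Xest}
\eps\norm{X(A)\chi_t}\le\eps\norm{X(A)\chi_0}+2\Lambda\int_0^tds\,\eps^{-1}\sup_l\norm{[E_l(s),A]}\,n(s).
\end{equation}
With $A=E_k(t)$ and \eqref{Jbound} this gives $x\le x_0+2\Lambda L*n$, where $x_0=\eps\sup_{k,t}\norm{X(E_k(t))\chi_0}$. By \eqref{X1} and \eqref{Abounds}, $x_0^2\le C\eps^2\ev{\NF^2}_0+KM\ev{\NF+1}_0$. Lemma~\ref{volterra} now gives \eqref{Ngen}.

For $\chi_0=\Xi$ we obtain $n\le K\sqrt M$. Then \eqref{N2} follows from \eqref{Xest}, \eqref{Abounds} and \eqref{aest}.
\end{proof}

\subsection{Fourth moments}

\begin{lemma}\label{fourth}
Let $\chi_0=\Xi$. Then $\norm{(\cN+1)\chi_t}\le KM$ and $\norm{(\NF+1)\chi_t}\le KM^2$. Consequently, for every bounded family $(B_k)$ of one-particle operators,
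\begin{equation}\label{rem0}
\norm{\phi_t(X(B_\cdot))\chi_t}\le KN\theta_2^{3/2}\sup_k\norm{B_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n(s)=\norm{(\cN+1)\chi_s}^{1/2}$. For self-adjoint $A$ let $z_A(s)=\norm{(1+\eps^2X(A)^2)\chi_s}^{1/2}\ge1$. Since $\cN$ and $X(A)$ commute,
\begin{equation}\label{mixed}
\eps\norm{(\cN+1)^{1/2}X(A)\chi_s}\le n(s)z_A(s).
\end{equation}
Let $x(t)$ be the supremum of $z_A(t)$ over the real and imaginary parts $A$ of the operators $E_k(t)$. From $[a(k),(\cN+1)^2]=(2\cN+3)a(k)$ and \eqref{mixed} we get
\[
\frac{d}{dt}n^4\le2\eps\int dk\,\eta(k)\norm{(2\cN+3)^{1/2}X(E_{-k}(t))\chi_t}\,\norm{(2\cN+3)^{1/2}a(k)\chi_t}\le C\Lambda xn^3 .
\]
Thus $n\le1+C\Lambda\,1*x$.

Now fix $t$ and one such $A$, and write $X=X(A)$. We have $[G,X^2]=2[G,X]X+[X,[G,X]]$, where
\[
[G(s),X]=\eps\phi_s\big(\dG([E_\cdot(s),A])\big),\qquad [X,[G(s),X]]=\eps\phi_s\big(\dG([A,[E_\cdot(s),A]])\big).
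\]
The two one-particle commutators have norms at most $\eps L(t-s)$ and $2\eps L(t-s)$. By \eqref{phi1} and \eqref{mixed},
\[
\frac d{ds}z_A(s)^2\le\eps^2\norm{[G(s),X^2]\chi_s}\le8\Lambda L(t-s)n(s)z_A(s).
\]
The vector $X\Xi$ lies in the sector $\NF=1$, so \eqref{var}, \eqref{X1} and \eqref{Abounds} give $z_A(0)^2\le KM$. Hence $x\le K\sqrt M+4\Lambda L*n$, and Lemma~\ref{volterra} gives $n\le K\sqrt M$.

Let $y=\sup_s\norm{(\NF+1)\chi_s}$. By Cauchy--Schwarz,
\begin{equation}\label{NN}
\norm{(\cN+1)^{1/2}(\NF+1)^{1/2}\chi_s}\le K\sqrt{My}.
\end{equation}
We use \eqref{HX} with $A=q$. The operator $[E_l(s),q]$ has no diagonal blocks, so \eqref{X1} and \eqref{Abounds} give $\eps\norm{\dG([E_l(s),q])(\NF+1)^{-1/2}}\le K\sqrt M$. By \eqref{phi1} and \eqref{NN}, $y\le1+KM\sqrt y$. This means $y\le KM^2$.

In the same way, \eqref{X2}, \eqref{phi1} and \eqref{NN} bound the left side of \eqref{rem0} by $K\sqrt NM^{3/2}\sup_k\norm{B_k}$. Finally, $\sqrt NM^{3/2}=N\theta_2^{3/2}$.
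\end{proof}

\subsection{Matrix elements of the field}

Let $\chi_0=\Xi$. In \eqref{HX} we split $\dG(\cdot)=\tr(p\,\cdot)+X(\cdot)$. For bounded $B$ this gives
\begin{equation}\label{expand}
\tau_t(X(B))\Xi=X(B)\Xi+i\eps\int_0^tds\int dl\,\eta(l)\,\tr\big(p[E_l(s),B]\big)\,\tau_s(F_s(l))\Xi+R_t(B),
\end{equation}
where, by \eqref{rem0},
\begin{equation}\label{rem}
R_t(B)=i\eps\int_0^tds\,U(s)^*\phi_s\big(X([E_\cdot(s),B])\big)\chi_s,\qquad
\norm{R_t(B)}\le K\eps N\theta_2^{3/2}\sup_{l,s}\norm{[E_l(s),B]}.
\end{equation}
By \eqref{Abounds},
\begin{equation}\label{trcomm}
\big|\tr(p[E_l(s),B])\big|=\big|\tr([p,E_l(s)]B)\big|\le KN\theta_1\norm B .
\end{equation}
Together with \eqref{phi1}, \eqref{Ngen} and $\theta_2^{3/2}\le\theta_1\sqrt M$, this yields
\begin{equation}\label{drift}
\norm{\tau_t(X(B))\Xi-X(B)\Xi}\le K\eps N\theta_1\sqrt M\,\norm B .
\end{equation}

\begin{lemma}\label{matrix}
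Let $\chi_0=\Xi$ and $\norm B\le1$. Then
\[
|\ev{a(k)}_t|\le Kt^3\eps\theta_2\,\eta(k),\qquad|\scp{X(B)\Xi}{\tau_t(a(k))\Xi}|\le K\eps N\theta_1\,\eta(k).
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a vector without bosons, and put $y(t)=\sup_k|\scp\xi{\tau_t(X(E_k(t)))\Xi}|$. The first terms on the right of \eqref{Ha} and \eqref{HF} have no matrix element between $\xi$ and $\Xi$. Therefore
\begin{equation}\label{ay}
|\scp\xi{\tau_t(a(k))\Xi}|\le\eps\eta(k)(1*y)(t),\qquad|\scp\xi{\tau_t(F_t(k))\Xi}|\le2\eps\eta(k)(1*y)(t).
\end{equation}
We use \eqref{expand} with $E_k(t)$ in place of $B$, and bound the trace there by $N\eps L(t-s)$. Since $N\eps^3=1$, we get
\[
y\le y_0+2\Lambda^2L*1*y,\qquad y_0(t)=\sup_k\big(|\scp\xi{X(E_k(t))\Xi}|+|\scp\xi{R_t(E_k(t))}|\big).
\]
By Lemma~\ref{volterra}, $y(t)\le K\sup_{s\le t}y_0(s)$.

For $\xi=\Xi$ the first term of $y_0$ vanishes. By \eqref{phi2} and \eqref{N2}, the second is at most
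\[
\eps^2\int_0^tds\,\big|\ev{\phi_s(X(J_{\cdot,k}(s,t)))}_s\big|\le Kt^2\eps M=Kt^2\theta_2 .
\]
For $\xi=X(B)\Xi$ the first term is $|\tr(pB^*qE_k(t))|\le KN\theta_1$. Since $\norm\xi\le\sqrt N$, the second is at most $K\sqrt N\eps^2N\theta_2^{3/2}\le KN\theta_1$, by \eqref{rem} and \eqref{Jbound}. Both claims now follow from \eqref{ay}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{sec:proof}

In both proofs we take $T=t$.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{DB}, \eqref{Ngen} and Lemma~\ref{matrix},
\[
D_B(t)\le K\eps^4M+K\norm{\alpha^t}_2\,\eps^3\theta_2\le K(1+\norm{\alpha^0}_2)N^{-1}\theta_2 .
\]

Let $A$ be self-adjoint with $\norm A\le1$, and write $B=[E_k(s),A]$. In the expectation of \eqref{HX}, the creation part is the complex conjugate of the annihilation part. Hence
\[
|\ev{X(A)}_t|\le2\eps\int_0^tds\int dk\,\eta(k)\,|\ev{\dG(B)a(k)}_s| .
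\]
We decompose
\begin{align*}
\ev{\dG(B)a(k)}_s&=\tr(pB)\ev{a(k)}_s+\scp{X(B^*)\Xi}{\tau_s(a(k))\Xi}\\
&\quad+\scp{\tau_s(X(B^*))\Xi-X(B^*)\Xi}{\tau_s(a(k))\Xi}.
\end{align*}
By \eqref{trcomm} and Lemma~\ref{matrix}, the first two terms are bounded by $K\eps N\theta_1\eta(k)$. By \eqref{drift} and \eqref{N2}, the third is bounded by $K\eps N\theta_1M\eta(k)$. The equality in \eqref{DF} now gives $D_F(t)\le K\eps^2\theta_1M=K\eps\theta_1\theta_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z=\norm{\omega^{1/2}\alpha^t}_2$. Since $\norm{\omega^{-1/2}\eta}_2\le\Lambda^{1/2}$, we have $\norm{\Phi(\cdot,t)}_\infty\le\norm{v_t}_1\le2\Lambda^{1/2}z$. Conservation of energy gives $\nu z^2-2\Lambda^{1/2}z\le C_0$. Thus $z$ is bounded uniformly in $t$ and $N$, and so is $\kappa_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We have $\ev\cN_0=Nc_N$, $\ev\NF_0\le Na_N$ and $\ev{\NF^2}_0\le N^{5/3}b_N+Na_N$. So \eqref{Ngen} gives $\eps^4\ev{\cN+1}_t\le Kd_N^2$. The bound on $D_B$ follows from \eqref{DB} and $\norm{\ev{a(\cdot)}_t}_2\le\ev\cN_t^{1/2}$.

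Next we use \eqref{HX} with $A=q$, followed by \eqref{phi2}. We estimate $\dG([E_k(s),q])$ either by \eqref{X1} or by the trace norm, and obtain
\[
\frac d{ds}\ev\NF_s\le K\eps^{-1}d_N\min\Big\{\big(N\theta_2\ev{\NF+1}_s\big)^{1/2},\ N\theta_1\Big\}.
\]
Integrate this inequality and apply \eqref{DF}. The additional term $N^{-1}$ is at most either entry of the minimum in the theorem.
\end{proof}

\appendix

\section{Appendix: Optimality of the Rates}\label{app:sharp}

In this appendix $T=1$, and constants may depend on $C_0$, $\Lambda$ and $m$. By \eqref{DF}, \eqref{DB} and Lemma~\ref{matrix},
\begin{equation}\label{lower}
D_F(t)\ge N^{-1}\ev\NF_t,\qquad D_B(t)\ge\eps^4\big(\ev\cN_t-Ct^3M\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp} a)]
Here $M\le C$. The vector $G(s)\Xi$ lies in the sector $\cN=\NF=1$, and $\norm{G(r)G(s)\Xi}\le C$ by \eqref{X1}, \eqref{phi1} and \eqref{Abounds}. Two applications of Duhamel's formula give
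\[
\chi_t=\Xi-i\int_0^tds\,G(s)\Xi+O(t^2).
\]
Replacing $e^{i\nu\omega s}$ by $1$ in $G(s)\Xi$ costs another $O(t^2)$. Put $A_k=\int_0^tds\,E_k(s)$, so that $A_k^*=A_{-k}$. By \eqref{var}, both $\ev\cN_t^{1/2}$ and $\ev\NF_t^{1/2}$ are at least
\begin{equation}\label{sector}
\eps\Big(\frac12\int dk\,\eta(k)^2\norm{[A_k,p]}_{\HS}^2\Big)^{1/2}-Ct^2 .
\end{equation}

We bound the commutator from below by the uncertainty relation
\[
|\tr(p[A,B])|=|\tr(pAqB)-\tr(pBqA)|\le\norm{[A,p]}_{\HS}\norm{[B,p]}_{\HS}.
\]
Take $B=S(-k,\sigma k)$ with a small constant $\sigma>0$. Then $\norm{[B,p]}_{\HS}\le C/\eps$. By \eqref{weyl} and by \eqref{short} in the operator norm,
\[
[E_k(s),B]=-2i\sin\big(\tfrac\eps2(\sigma+2s)|k|^2\big)\,e^{i(\sigma+2s)k\cdot P}+O(\eps s^2).
\]
If $\sigma$ and $s$ are small, the bound on the kinetic energy gives $\mathrm{Re}\,\tr(pe^{i(\sigma+2s)k\cdot P})\ge N/2$. Hence $|\tr(p[A_k,B])|\ge N\eps t(\sigma|k|^2/4-Ct^2)$. For $|k|\ge1/2$ and small $t$ we conclude that $\norm{[A_k,p]}_{\HS}\ge ct/\eps$. Thus \eqref{sector} is at least $ct$, and \eqref{lower} proves the claim.
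\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} b)]
Write $\vartheta=\vartheta_N$.

\emph{The orbitals.} The $j$-th eigenspace of $P^2+x^2$, which we call the $j$-th shell, has energy $\eps(2j+3)$ and dimension $(j+1)(j+2)/2$. Let $n$ be maximal such that the shells $0,\dots,n$ contain at most $(1-\vartheta/2)N$ states. We fill these shells, and then the shells $n+2,n+4,\dots$ until $N$ orbitals are occupied. Let $p'$ be the projection onto the orbitals of the second group. Its rank is comparable to $N\vartheta$, and the energies in its range lie between two positive constants.

The operators $x_i$ and $P_i$ only connect neighboring shells. Therefore $x_ip$, $P_ip$ and $|x|^2p$ are bounded uniformly in $N$, and $[x_i,p]$ and $[P_i,p]$ have rank at most $CN\vartheta$. It follows that $\theta_1\le C\vartheta$. Moreover $qx_ip'=x_ip'$, and by the virial theorem $\norm{x_ip'}_{\HS}^2\ge cN\vartheta$ for some $i$.

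Choose a real Schwartz function $f_1$ with Fourier support in the unit ball, $f_1(0)=0$ and $\nabla f_1(0)=e_i$. Put $f(x)=\sigma^{-1}f_1(\sigma x)=\int dk\,\hat f(k)e^{ikx}$. Then $|f(x)-x_i|\le C\sigma|x|^2$. For a small fixed $\sigma$ we get $\norm{qfp}_{\HS}^2\ge\norm{qfp'}_{\HS}^2\ge cN\vartheta$, and hence
\begin{equation}\label{flower}
\int_{|k|\le1}dk\,\norm{qe^{ikx}p}_{\HS}^2\ge c\norm{qfp}_{\HS}^2\ge cN\vartheta .
\end{equation}
In particular $\theta_2\ge c\vartheta$.

\emph{The bosons.} With $Y=e^{2isk\cdot P}$ we have
\[
qe^{ikx}(Y-1)p=qe^{ikx}p\,(Y-1)p+qe^{ikx}\,qYp,
\]
where $\norm{(Y-1)p}\le Cs$ and $\norm{qYp}_{\HS}\le Cs\sqrt{N\vartheta}$. Using \eqref{weyl} and \eqref{short}, and taking adjoints for the other block, we obtain
\begin{equation}\label{cont}
\norm{[E_k(s)-e^{ikx},p]}_{\HS}\le Cs\sqrt{N\vartheta}.
\end{equation}
We estimate the integral in \eqref{HX} as in \eqref{Xest} and find
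\begin{equation}\label{cont2}
\tau_s(X(E_k(s)))\Xi=X(e^{ikx})\Xi+O\big(s\sqrt{N\vartheta}\big).
\end{equation}
Now \eqref{Ha} and \eqref{flower} give $\ev\cN_t\ge ct^2\vartheta/\eps$ for small $t$. By \eqref{lower}, this proves the bound on $D_B$.

\emph{The fermions.} Let $B=i[p,f]$ and $\xi=X(f)\Xi$. Put $g(l)=\tr(pfqe^{ilx})$ and $\tilde g(l)=g(l)+\overline{g(-l)}$. By \eqref{cont}, \eqref{cont2} and \eqref{HF},
\begin{align*}
i\,\tr(p[E_l(s),B])&=-\tr([p,E_l(s)][p,f])=\tilde g(l)+O(sN\vartheta),\\
\scp\xi{\tau_s(F_s(l))\Xi}&=-\eps\eta(l)\omega(l)s^2\big(g(-l)+O(sN\vartheta)\big).
\end{align*}
We insert this into \eqref{expand}. On the ball $|l|\le\Lambda$ we have $\eta^2\omega=\frac12(2\pi)^{-3}$. Using $|\scp\xi{X(B)\Xi}|\le CN\vartheta$ and \eqref{rem}, we get
\[
\scp\xi{\tau_t(X(B))\Xi}=-\frac{\eps^2t^3}{6(2\pi)^3}\int_{|l|\le\Lambda}dl\,\tilde g(l)g(-l)+\eps^2N^2\vartheta^2\,O\big(t^4+\eps/\vartheta+\eps^{1/2}\big).
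\]
The real part of the integral is $\frac12\int_{|l|\le\Lambda}|\tilde g|^2$. This is at least $cN^2\vartheta^2$, because $\int\hat f\tilde g=2\norm{qfp}_{\HS}^2$.

On the other hand, $B$ has no diagonal blocks, so \eqref{X1} bounds the left side by $CN\vartheta\ev{\NF+1}_t^{1/2}$. For small $t>0$ and large $N$ it follows that $\ev{\NF+1}_t\ge ct^6(\vartheta/\eps)^2$. Since $\vartheta/\eps\to\infty$, \eqref{lower} proves the bound on $D_F$.
\end{proof}

\section{Appendix: Breakdown at Logarithmic Times}\label{app:break}

We prove Theorem~\ref{breakdown}. We construct an almost stationary state consisting of two clumps of fermions at an unstable distance. Two perturbations of size $\eps^2$ of its field lead to solutions of \eqref{SKG} that separate in a time of order $\log N$. The corresponding many-body states keep an overlap of order one, so they cannot both follow their mean-field solutions.

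Constants may now depend on $m$, $\Lambda$ and $\nu$, but not on $N$. Let $\mathfrak h$ be the space of real $L^2$ functions with Fourier support in $|k|\le\Lambda$, and let $\Pi$ be the corresponding Fourier cutoff. We regard $\omega$ as a Fourier multiplier on $\mathfrak h$. With $\varrho^t=N^{-1}\sum_j|\varphi_j^t|^2$, the equations \eqref{SKG} imply
\begin{equation}\label{KG}
(\partial_t^2+\nu^2\omega^2)\Phi=-\nu\Pi\varrho^t .
\end{equation}

\subsection{Almost stationary states}

The operator $\omega^{-2}\Pi$ is convolution with the radial function
\[
w(x)=\frac1{2\pi^2r}\int_0^\Lambda dk\,\frac{k\sin(kr)}{k^2+m^2},\qquad r=|x| .
\]
It has a unique and nondegenerate global maximum at $0$, and it vanishes at infinity together with its derivatives. Since $m>0$, integration by parts gives a constant $c_1>0$ such that
\[
w'(r)=c_1r^{-2}\sin(\Lambda r)+O(r^{-3}),\qquad w''(r)=c_1\Lambda r^{-2}\cos(\Lambda r)+O(r^{-3}).
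\]
So there are arbitrarily large $R_0$ with $w'(2R_0)=0$ and $w''(2R_0)>0$. We fix a large one. Then $V_0(x)=\frac12(w(x-R_0e_1)+w(x+R_0e_1))$ has exactly two global maxima, at $\pm R_0e_1$. Its Hessian is negative definite on small closed balls $\mathcal B_\pm$ around these points.

We need two standard facts. Let $h=P^2+\Phi$, where $\Phi$ has bounded derivatives of all orders, $\Phi\ge E+c$ outside a fixed ball, and $|\Phi-E|+|\nabla\Phi|^2\ge c$. First, by Agmon's estimates, the eigenfunctions with energy at most $E$ and their derivatives decay exponentially in $\eps^{-1}\mathrm{dist}(x,\{\Phi\le E\})$ outside any neighborhood of $\{\Phi\le E\}$. Second, the sharp Weyl law
\begin{equation}\label{weyllaw}
\tr\,\one(h\le E)=\frac N{6\pi^2}\int dx\,(E-\Phi)_+^{3/2}+O(N^{2/3})
\end{equation}
holds, with a constant depending only on $c$, the ball and the bounds on the derivatives. Its local version with this uniformity is \cite[Theorem 4.1]{So}, see also \cite[Section 2.2]{FM}. Agmon's estimates give the global one.

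\begin{lemma}\label{stationary}
For small fixed $\nu$ and large $N$ there are a probability density $\varrho$, a number $\mu$ and a real projection $p$ of rank $N$ with the following properties. Put $\Phi_*=-\nu^{-1}w*\varrho$, $h=P^2+\Phi_*$, $\varrho_p(x)=N^{-1}p(x,x)$ and $\varrho_\pm=\varrho\one_{\pm x_1>0}$.
\begin{itemize}
\item[a)] $\one(h<\mu)\le p\le\one(h\le\mu)$, and $\{\Phi_*\le\mu\}$ lies in a fixed compact subset of the interior of $\mathcal B_+\cup\mathcal B_-$.
\item[b)] $\int\varrho_+\,(\partial_1^2w*\varrho_-)\ge c$.
\item[c)] $\norm{\varrho_p-\varrho}_1\le C\eps$ and $\norm{\Pi(\varrho_p-\varrho)}_2\le C\eps^2$.
\item[d)] $p$ satisfies \eqref{SC}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be a small closed interval centered at $R_0$ on which $w''(2R)>0$. Let $\mathcal C$ be the set of probability measures $\sigma$ that are invariant under rotations about the $x_1$-axis and satisfy $\int|y|\,d\sigma\le\ell$. This set is convex and weakly compact. For $(R,\sigma)\in I\times\mathcal C$, let $\varrho_{R,\sigma}$ be the average of $\sigma$ shifted by $Re_1$ and of the image of this shifted measure under $x\mapsto-x$.

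If $I$ and $\ell$ are small, $V=w*\varrho_{R,\sigma}$ is uniformly $C^2$-close to $V_0$. It then has exactly two global maxima $\pm R'e_1$, close to $\pm R_0e_1$, and $R'$ depends continuously on $(R,\sigma)$. By concavity, $R'-R$ has the sign of $\partial_1V(Re_1)=\frac12w'(2R)+O(\ell)$. We take $\ell$ so small that $R'-R$ has the sign of $R-R_0$ at both endpoints of $I$, and that $\frac14w''(2R)$ dominates the error $O(\ell)$ in the proof of b) below.

Define $E$ by $\int(E+V/\nu)_+^{3/2}=6\pi^2$. As $\nu\to0$, the set $\{E+V/\nu\ge0\}$ shrinks to the points $\pm R'e_1$, uniformly in $(R,\sigma)$. We fix $\nu$ so that it lies within distance $\ell/2$ of them. Then \eqref{weyllaw} applies to $h=P^2-V/\nu$ at all energies near $E$, uniformly in $(R,\sigma)$. Hence the $N$-th eigenvalue $\mu$ of $h$ equals $E+O(\eps)$, and
\begin{equation}\label{count}
\tr\,\one(\mu-d\le h\le\mu)\le CN(d+\eps)\qquad(d\ge0).
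\end{equation}

Consider the real operators $\gamma$ with $\tr\,\gamma=N$ and $\one(h<\mu)\le\gamma\le\one(h\le\mu)$ that commute with the rotations about the axis and with $x\mapsto-x$. They form a nonempty compact convex set. It depends upper semicontinuously on $V$, because only isolated eigenvalues of finite multiplicity are involved. For such a $\gamma$ let $\sigma'$ be the measure $2N^{-1}\gamma(x,x)\one_{x_1>0}\,dx$ shifted by $-R'e_1$. By Agmon's estimates, $\sigma'\in\mathcal C$ for large $N$.

Let $\pi_I$ be the projection of $\R$ onto $I$. By the Kakutani--Fan--Glicksberg theorem, the set-valued map
\[
(R,\sigma)\mapsto\{(\pi_I(2R-R'),\sigma')\}
\]
has a fixed point. The sign condition excludes the endpoints of $I$. So $R'=R$ and $\sigma'=\sigma$, and $\varrho=N^{-1}\gamma(x,x)$ equals $\varrho_{R,\sigma}$. The integral in b) equals $\frac14w''(2R)+O(\ell)$, which proves b).

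Write $\gamma=\one(h<\mu)+\sum_{j\le J}n_j|f_j\rangle\langle f_j|$, where the $f_j$ are real orthonormal eigenfunctions with eigenvalue $\mu$. By \eqref{count}, $J\le CN^{2/3}$. For independent random variables $\xi_j\in\{0,1\}$ with means $n_j$,
\[
\mathbb E\Big[\Big|\sum_j(\xi_j-n_j)\Big|^2+\Big\lVert\Pi\sum_j(\xi_j-n_j)f_j^2\Big\rVert_2^2\Big]\le CJ .
\]
Choose a realization obeying this bound. Then change at most $CN^{1/3}$ of the $\xi_j$ so that $\sum\xi_j=\sum n_j$. Replacing $n_j$ by $\xi_j$ in $\gamma$ gives a projection $p$ with a) and c).

For d) we use a dyadic decomposition, as in \cite{FM}. Let $A=P_i$, or $A=e^{ikx}$ with $|k|\le1$. Then $\norm{Ap}\le C$ and $\norm{[h,[h,A]]p}\le C\eps^2$. For $j\ge0$ let $p_j=\one(2^j\eps<\mu-h\le2^{j+1}\eps)$. Applying the identity
\[
qAp_j=\int_0^\infty ds\,e^{-sh}q[h,A]p_je^{sh}
\]
twice gives $\norm{qAp_j}\le C4^{-j}$. By \eqref{count}, $p_j$ has rank at most $C2^jN^{2/3}$, and $p-\sum_jp_j$ has rank at most $CN^{2/3}$. Hence $\norm{qAp}_{\tr}\le CN^{2/3}$. Larger $k$ are covered by the Leibniz rule.
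\end{proof}

\subsection{Linear instability}

Let $\mathfrak g$ be the space of real Hilbert--Schmidt operators $Z=qZp$. By Lemma~\ref{stationary} a), $\Theta Z=\eps^{-1}[h,Z]$ defines a nonnegative self-adjoint operator on $\mathfrak g$ and on its complexification. For symmetric $B$ we have the usual sum rule
\begin{equation}\label{sumrule}
2\eps\scp{qBp}{\Theta\,qBp}_{\HS}=\tr\big(p[B,[h,B]]\big).
\end{equation}
For real functions $\psi$ with bounded derivatives put $\cT\psi=\sqrt2\,\eps\,\Theta^{1/2}(q\psi p)$. By \eqref{sumrule},
\[
\scp{\cT\psi}{\cT\psi'}=2\int\varrho_p\nabla\psi\cdot\nabla\psi' .
\]
So $\cT:\mathfrak h\to\mathfrak g$ is bounded uniformly in $N$. It is also compact, because weak convergence in $\mathfrak h$ implies bounded pointwise convergence of the gradients. The linearization of \eqref{SKG} will take the symmetric form $\ddot Y=-\cL Y$ familiar from Antonov's stability theory in stellar dynamics, with the self-adjoint operator
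\[
\cL=\begin{pmatrix}\Theta^2&\sqrt\nu\,\cT\\ \sqrt\nu\,\cT^*&\nu^2\omega^2\end{pmatrix}\quad\text{on }\mathfrak g\oplus\mathfrak h .
\]

\begin{lemma}\label{linear}
There is $\lambda_0>0$ such that, for large $N$, the bottom of the spectrum of $\cL$ is an eigenvalue $-\lambda^2$ with $\lambda\ge\lambda_0$. A corresponding normalized eigenvector $(Z_*,\psi_*)$ satisfies $\norm{\psi_*}_2\ge c$.
\end{lemma}

\begin{proof}
We use a trial vector that pulls the clumps apart. Let $\zeta\in C_c^\infty(\R^3)$ equal $|x_1|$ on $\mathcal B_\pm$, and let $B=i\eps^{-1}[h,\zeta]=P\cdot\nabla\zeta+\nabla\zeta\cdot P$. The operator $\eps^{-2}[B,[h,B]]$ is a quadratic polynomial in $P$ with bounded coefficients. On $\mathcal B_\pm$ we have $B=\pm2P_1$, so there it equals $4\partial_1^2\Phi_*$. By \eqref{sumrule}, Agmon's estimates and Lemma~\ref{stationary} c),
\[
\norm{\Theta\cT\zeta}^2=N^{-1}\eps^{-2}\tr\big(p[B,[h,B]]\big)=-4\nu^{-1}\int\varrho\,(\partial_1^2w*\varrho)+o(1).
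\]
Let $\tilde\varrho=\varrho_+-\varrho_-$ and $\psi=2\nu^{-1}\partial_1w*\tilde\varrho$. Then
\[
2\scp{\cT\zeta}{\cT\psi}+\nu\norm{\omega\psi}_2^2=4\int\tilde\varrho\,\partial_1\psi+\nu\norm{\omega\psi}_2^2+o(1)=4\nu^{-1}\int\tilde\varrho\,(\partial_1^2w*\tilde\varrho)+o(1).
\]
The vector $Y=(\cT\zeta,\nu^{-1/2}\psi)$ has bounded norm. Adding the last two equations and using Lemma~\ref{stationary} b), we get
\[
\scp Y{\cL Y}=-16\nu^{-1}\int\varrho_+(\partial_1^2w*\varrho_-)+o(1)\le-c .
\]
Since $\cT$ is compact, the negative spectrum of $\cL$ is discrete. Finally $Z_*=-\sqrt\nu(\Theta^2+\lambda^2)^{-1}\cT\psi_*$, so $\norm{Z_*}\le C\norm{\psi_*}_2$.
\end{proof}

\subsection{Nonlinear instability}

Write $\psi_*=\int dk\,\hat\psi_*(k)e^{ikx}$. We consider the two solutions $(p_\pm^t,\alpha_\pm^t)$ of \eqref{SKG} with initial projection $p$ and
\[
\alpha^0_\pm(k)=-\frac{\eta(k)}{\nu\omega(k)}\int dx\,e^{-ikx}\varrho(x)\pm\eps^2g(k),\qquad g=\one_{|k|\le\Lambda}\,\frac{\hat\psi_*}{2\eta}.
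\]
The quantities $\norm g_2$, $\norm{\alpha^0_\pm}_2$ and $\mathcal E$ are bounded uniformly in $N$.

\begin{lemma}\label{nonlinear}
For large $N$ there is $t_N\le C\log N$ with $\norm{p_+^{t_N}-p_-^{t_N}}_{\tr}\ge cN$.
\end{lemma}

\begin{proof}
Consider one of the two solutions and let $\psi_t=\Phi(\cdot,t)-\Phi_*$. Then $\psi_0=\pm\eps^2\psi_*$ and $\dot\psi_0=0$. By \eqref{KG},
\begin{equation}\label{psieq}
(\partial_t^2+\nu^2\omega^2)\psi_t=-\nu\Pi(\varrho^t-\varrho_p)-\nu\Pi(\varrho_p-\varrho).
\end{equation}
Let $u(t,s)=u(t)u(s)^*$. Since $[h,p]=0$ and \eqref{SC} holds,
\begin{equation}\label{pduh}
N^{-1}(p^t-p)=-i\eps^2\int_0^tds\,u(t,s)[\psi_s,p]u(s,t),\qquad\eps^2\norm{[\psi_s,p]}_{\tr}\le C\norm{\psi_s}_2 .
\end{equation}

Let $f\in\mathfrak h$ be normalized and $f(\tau)=e^{i\tau h/\eps}fe^{-i\tau h/\eps}$. We use Duhamel's formula and apply \eqref{Jbound} to the static potential $\Phi_*$. This gives
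\[
\norm{u(s,t)fu(t,s)-f(t-s)}\le\eps^{-1}\int_s^tdr\,\norm{[\psi_r,f(t-r)]}\le Ce^{C_1(t-s)}\sup_{r\le t}\norm{\psi_r}_2 .
\]
The left side is also at most $C$. We may therefore raise the right side to any power $\beta\in(0,1]$, and we fix $\beta$ with $\beta C_1\le\lambda_0/2$. Since $h$, $p$, $f$ and $\psi_s$ are real,
\[
-i\eps^2\tr\big(f(\tau)[\psi_s,p]\big)=-2\eps^2\scp{qfp}{\sin(\tau\Theta)\,q\psi_sp}_{\HS}=-\Big\langle\cT f,\frac{\sin(\tau\Theta)}\Theta\cT\psi_s\Big\rangle .
\]
Testing \eqref{pduh} with $f$ thus gives $\Pi(\varrho^t-\varrho_p)=\cT^*Z_t+Q_t$, where
\[
Z_t=-\int_0^tds\,\frac{\sin((t-s)\Theta)}\Theta\cT\psi_s,\qquad
\norm{Q_t}_2\le C\sup_{r\le t}\norm{\psi_r}_2^\beta\int_0^tds\,e^{\lambda_0(t-s)/2}\norm{\psi_s}_2 .
\]
By \eqref{psieq}, the vector $Y_t=(\sqrt\nu Z_t,\psi_t)$ therefore satisfies
\begin{equation}\label{Yeq}
Y_t=\pm\eps^2\cos(t\sqrt\cL)(0,\psi_*)-\nu\int_0^tds\,\frac{\sin((t-s)\sqrt\cL)}{\sqrt\cL}\big(0,\ \Pi(\varrho_p-\varrho)+Q_s\big).
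\end{equation}
By the spectral theorem, $\cos(t\sqrt\cL)$ and $\sin(t\sqrt\cL)/\sqrt\cL$ have norm at most $Ce^{\lambda t}$.

We now use a bootstrap argument as in \cite{GS}. Put $z(t)=\eps^2e^{\lambda t}$. By Lemma~\ref{stationary} c), the terms in \eqref{Yeq} that do not contain $Q$ are together bounded by $C_2z(t)$. As long as $\norm{\psi_s}_2\le2C_2z(s)$, we have $\norm{Q_s}_2\le Cz(s)^{1+\beta}$. The contribution of $Q$ to \eqref{Yeq} is then at most $Cz(t)^{1+\beta}$. By continuity, these bounds hold up to the time $T_N\le C\log N$ at which $z(T_N)=z_0$, where $z_0$ is a small constant.

When we subtract \eqref{Yeq} for the two signs, the term with $\varrho_p-\varrho$ cancels. The spectral measure of $(0,\psi_*)$ has total mass at most one, and mass at least $\norm{\psi_*}_2^4$ at $-\lambda^2$. Hence, for a small fixed $z_0$ and large $N$,
\[
\scp{\psi_*}{\psi^+_{T_N}-\psi^-_{T_N}}\ge2\eps^2\big(\norm{\psi_*}_2^4\cosh(\lambda T_N)-1\big)-Cz_0^{1+\beta}\ge cz_0 .
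\]
On the other hand, \eqref{psieq} and $m>0$ give
\[
\norm{\psi^+_{T_N}-\psi^-_{T_N}}_2\le2\eps^2+C\int_0^{T_N}ds\,N^{-1}\norm{p_+^s-p_-^s}_{\tr}.
\]
By \eqref{pduh} the integrand is at most $Cz(s)$. The times $s\le T_N-\tau$ therefore contribute at most $Cz_0e^{-\lambda_0\tau}$. Choosing a large constant $\tau$, we see that the integrand is at least $c$ at some $t_N\in[T_N-\tau,T_N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{breakdown}]
Let $\Psi^\pm$ be the many-body states at time $t=t_N$ that evolve from the product states built from $p$ and $\alpha^0_\pm$. Let $D_F^\pm$ be the corresponding errors. By unitarity, $|\scp{\Psi^+}{\Psi^-}|=e^{-2\norm g_2^2}\ge c$. For self-adjoint $A$ with $\norm A\le1$,
\[
\tr\big(A(p_+^t-p_-^t)\big)\scp{\Psi^+}{\Psi^-}
=\scp{\Psi^+}{(\dG(A)-\tr Ap_-^t)\Psi^-}-\scp{(\dG(A)-\tr Ap_+^t)\Psi^+}{\Psi^-}.
\]
By \eqref{frame}, \eqref{X2} and the first inequality in \eqref{DF}, the right side is bounded by
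\[
CN\sum_\pm\big(D_F^\pm(t)+N^{-1}\big)^{1/2}.
\]
We take the supremum over $A$ and use Lemma~\ref{nonlinear}. For large $N$, at least one of $D_F^+(t_N)$ and $D_F^-(t_N)$ is then bounded below by a positive constant.
\end{proof}

\end{document}
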